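# Metrizable small-subgroup topologies on abelian groups, with no Rosenthal representations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shakhmatov and Yañez constructed metrizable SSGP topologies on certain countable abelian groups. We show that every abelian group admitting an SSGP topology, of any cardinality, admits a metrizable one whose weakly continuous representations on Banach spaces not containing $\ell_1$ are all trivial. We prove the same for minimally almost periodic topologies and for ASSGP topologies, and we determine all abelian groups that admit the latter. In particular, there is a nontrivial Polish monothetic group on which every tame function is constant. This answers negatively the question of Glasner and Megrelishvili whether every Polish group is Rosenthal representable.

## 1. Introduction

Groups are abelian unless stated otherwise, topologies are Hausdorff, and $\mathbb N=\{1,2,\dots\}$. For $U\subseteq G$, put $\operatorname{Cyc}(U)=\{x:\langle x\rangle\subseteq U\}$. A topological group $G$ is

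- **ASSGP** if $\langle \operatorname{Cyc}(U)\rangle=G$ for every neighbourhood $U$ of $0$;
- **SSGP** if $\langle \operatorname{Cyc}(U)\rangle$ is dense for every such $U$;
- **minimally almost periodic (MinAP)** if it has no nontrivial continuous character.

Each property implies the next.

A *representation* on a real or complex Banach space $E$ will mean a homomorphism $\pi:G\to GL(E)$ such that $x\mapsto f(\pi(x)\xi)$ is continuous for all $\xi\in E$ and $f\in E^*$. The operators need not be isometric or uniformly bounded. An *$\ell_1$-sequence* is a sequence equivalent to the unit vector basis of $\ell_1$. A Banach space containing none is a *Rosenthal space*. Hilbert, reflexive and Asplund spaces are Rosenthal.

### Previous results

**Small subgroups.** A group $\mathbb Z^m\le G\le\mathbb Q^m$ is *wide* if infinitely many primes occur in the denominators of its elements. The main theorem of Shakhmatov and Yañez [SY1] states that $G\oplus H$ has a metrizable SSGP topology whenever $G$ is wide and $H$ is countable. Together with work of Dikranjan and Shakhmatov [DS2], it describes the abelian groups admitting an SSGP topology, not necessarily metrizable. This answered a question of Comfort and Gould [CG].

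ASSGP goes back to Dierolf and Warken [DW]. Such topologies exist on nonabelian free groups of infinite rank [SY2, Y2]. The abelian case is studied in [SY3, Y1]. To my knowledge these works give special cases and necessary conditions rather than a full classification. I have not compared their full texts with the criterion below, and I claim no priority for the parts of it that they contain.

**Almost periodicity and fixed points.** Dikranjan and Shakhmatov [DS1] described the abelian groups admitting a MinAP topology. Melleray and Tsankov [MT, Theorem 6.4] showed that the countable ones admit extremely amenable invariant metrics.

**Representations.** Banaszczyk [Ba] constructed *strongly exotic* abelian groups, those with no nontrivial representation on a Hilbert space. Codenotti and Lupini [CL] recently proved this property for Niemiec's universal groups. A strongly exotic group can still embed in the isometry group of a reflexive space [GW]. The additive group of $c_0$ does not so embed [BBF], but it has many characters.

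The nonabelian group $\operatorname{Homeo}_+[0,1]$ has no nontrivial isometric representation on a reflexive space [Me]. It is nevertheless *Rosenthal representable*: it embeds in the linear isometry group of a Rosenthal space, with the strong operator topology [GM]. Glasner and Megrelishvili asked whether every Polish group is Rosenthal representable [GM, Question 7.10].

### Results

**Definition.** A topological group is **$\ell_1$-exotic** if, in each of its representations, the orbit of every non-fixed vector contains an $\ell_1$-sequence.

Write $r_0(G)$ for the torsion-free rank of $G$ and $G_p$ for its $p$-primary component. The rank of a $p$-group is the dimension of its socle. A group is *bounded* if it has finite exponent. It is *minimax* if it has a finite series with cyclic or quasicyclic factors. Minimax groups are closed under subgroups, quotients and extensions. A torsion group is minimax exactly when it has finitely many nonzero primary components, each of finite rank.

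Consider the following conditions on $G$.

**(M)** For every $n\in\mathbb N$, the group $nG$ is zero or infinite.

**(S)** For every $n\in\mathbb N$, the group $nG$ is zero or not minimax.

**(A)** Either $r_0(G)$ is infinite, or both of the following hold.

- **(A1)** For every prime $p$ and every $j\ge0$, the group $p^jG_p$ is zero or has infinite rank.
- **(A2)** If every $G_p$ is bounded, of exponent $p^{b_p}$ say, then $\bigcap_p p^{b_p}G=0$. Here $b_p=0$ when $G_p=0$.

**Theorem 1.** *Let $G$ be an abelian group of any cardinality. In each item, the three statements are equivalent.*

1. *$G$ admits a MinAP topology; $G$ satisfies (M); $G$ admits a metrizable $\ell_1$-exotic topology.*
2. *$G$ admits an SSGP topology; $G$ satisfies (S); $G$ admits a metrizable $\ell_1$-exotic SSGP topology.*
3. *$G$ admits an ASSGP topology; $G$ satisfies (A); $G$ admits a metrizable $\ell_1$-exotic ASSGP topology.*

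The first equivalence in item 1 is from [DS1], and the first equivalence in item 2 reformulates [DS2, SY1]. The new assertions are metrizability in all cardinalities, $\ell_1$-exoticity, and the full classification in item 3.

A wide group $G$ is not minimax, and $nG\cong G$. So $G\oplus H$ satisfies (S) for **every** $H$. Thus item 2 weakens the hypothesis and strengthens the conclusion of the main theorem of [SY1].

To illustrate item 3, let $T=\bigoplus_p\mathbb Z(p)^{(\omega)}$. Then $\mathbb Z\oplus T$ and $\mathbb Q\oplus\mathbb Z(2^\infty)^{(\omega)}$ admit ASSGP topologies. The group $\mathbb Q\oplus T$ admits an SSGP topology but no ASSGP topology.

A bounded uniformly continuous function on $G$ is *tame* if its translates contain no $\ell_1$-sequence in the supremum norm.

**Corollary 2.** *For each of the metrizable topologies in Theorem 1:*

- *every representation on a Rosenthal space is trivial;*
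- *every tame function, and hence every continuous weakly almost periodic function, is constant;*
- *the group is extremely amenable, that is, every continuous action on a nonempty compact space has a fixed point.*

**Corollary 3.** *There is a nontrivial Polish monothetic $\ell_1$-exotic group, and there is a nontrivial Polish $\ell_1$-exotic group of exponent $2$. Consequently, neither the homeomorphism group of the Hilbert cube nor the isometry group of the Urysohn space is Rosenthal representable.*

I know of no earlier example of a nontrivial abelian topological group whose isometric representations on reflexive spaces are all trivial.

### Method

We declare certain elements to be small and take the resulting weighted word norm, a standard device. Two ideas come from [SY1]: splitting an element into more independent pieces than a short word can use, and using new primes as a substitute for independence in finite rank.

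The main new step is to index the pieces by the Rado graph. Sums over cliques are placed near $0$, and sums over anticliques near a prescribed element. No short relation obstructs this, yet an orbit without $\ell_1$-sequences cannot separate the two families. This step was suggested by Scow's characterization of NIP theories through graph indiscernibles [Sc]. No model theory is used below.

## 2. Blocks

Let $R$ be the Rado graph. It is a countable graph without loops such that, for disjoint finite $P,Q\subseteq R$, infinitely many vertices are adjacent to every vertex of $P$ and to no vertex of $Q$.

For $t\in\mathbb N$, put $k=t^2+1$ and $I_t=\{1,\dots,k\}\times R$. Let $\Lambda_t$ be the free abelian group with basis $\{\gamma\}\cup\{\varepsilon_\iota:\iota\in I_t\}$. For $u=(u_1,\dots,u_k)\in R^k$, put
$$\sigma(u)=\sum_{i=1}^k\varepsilon_{i,u_i}.$$
Call $u$ a *clique* if $u_i,u_j$ are adjacent for all $i\ne j$. Call it an *anticlique* if they are nonadjacent for all $i\ne j$. A clique and an anticlique agree in at most one coordinate.

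The *basic elements* of $\Lambda_t$ are of three types:

1. $\varepsilon_\iota$, for $\iota\in I_t$;
2. $\sigma(u)$, for a clique $u$;
3. $\gamma-\sigma(w)$, for an anticlique $w$.

The construction has three *modes*, one for each item of Theorem 1. They differ in which elements are called *letters*.

- In **mode M**, the letters are the basic elements and their negatives.
- In **mode S**, we also allow all integer multiples of elements of type 1.
- In **mode A**, we allow all integer multiples of all basic elements.

**Lemma 4.** *Suppose $c\gamma+\sum_\iota a_\iota\varepsilon_\iota\in\Lambda_t$ is a sum of at most $t$ letters. Then there is a finite set $J\subseteq I_t$ with*
$$c=-\sum_{\iota\in J}a_\iota .$$
*In mode S, we may also require $|a_\iota|\le t$ for $\iota\in J$. In mode M, $|c|\le t$ and $|a_\iota|\le t$ for all $\iota$.*

*Proof.* Suppose the sum has $n_1,n_2,n_3$ letters of the respective types. Call $i\le k$ *bad* if one of the type 1 letters comes from some $\varepsilon_{i,v}$, or if $u_i=w_i$ for a clique $u$ and an anticlique $w$ occurring in the sum. There are at most $n_1+n_2n_3\le t^2<k$ bad indices. Choose $i$ that is not bad, and let
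$$J=\{(i,w_i): w\text{ is an anticlique occurring in the sum}\}.$$
Letters of types 1 and 2 contribute nothing to $c$ or to the coordinates in $J$. A letter $m(\gamma-\sigma(w))$ contributes $m$ to $c$, contributes $-m$ to one coordinate in $J$, and contributes nothing to the other coordinates in $J$. This proves the identity.

In mode S these multipliers $m$ are $\pm1$. In mode M all coordinates of all letters lie in $\{0,\pm1\}$. The bounds follow. ∎

A *block of depth $t$ with target $g\in G$* is a homomorphism $\varphi:\Lambda_t\to G$ with $\varphi(\gamma)=g$. It is specified by the elements $e_\iota=\varphi(\varepsilon_\iota)$. Its *letters* are the images of the letters of $\Lambda_t$.

A *norm* on $G$ is a symmetric subadditive function $\nu:G\to[0,1]$ vanishing exactly at $0$. It defines a metrizable group topology. Given a norm and a mode, call $g$ **covered** if, for arbitrarily large $t$, there is a block of depth $t$ with target $g$ whose letters all have norm at most $1/t$.

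We use two classical theorems.

- **Rosenthal's theorem** ([Ro]; [Do] for complex scalars). Every bounded sequence in a Banach space has a subsequence that is weakly Cauchy or is an $\ell_1$-sequence.
- **Mazur's theorem.** A weakly null sequence has finite convex combinations of arbitrarily small norm.

**Proposition 5.** *If $(G,\nu)$ is generated by covered elements, then it is $\ell_1$-exotic. In mode S it is also SSGP, and in mode A it is also ASSGP.*

*Proof.* **Small subgroups.** Work in mode S or A. Let $U$ be a neighbourhood of $0$, let $N=\langle\operatorname{Cyc}(U)\rangle$, and let $g$ be covered. Take a block witnessing this, of depth $t$ so large that its letters lie in $U$. Then every $e_\iota$ lies in $\operatorname{Cyc}(U)$. For any anticlique $w$,
$$g=\varphi(\gamma-\sigma(w))+\sum_i e_{i,w_i}.$$
In mode A this gives $g\in N$. In mode S it shows that $g$ is within $1/t$ of $N$, for arbitrarily large $t$, so $g\in\overline N$. Since covered elements generate $G$, we get $N=G$ or $\overline N=G$, respectively.

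**Representations.** Work in any mode, and let $\pi$ be a representation on $E$. There are $C\ge1$ and $\rho>0$ such that $\|\pi(x)\|\le C$ whenever $\nu(x)\le\rho$. Otherwise there would be $x_n\to0$ with $\|\pi(x_n)\|\to\infty$. But each sequence $\pi(x_n)\xi$ converges weakly and is therefore bounded, which contradicts the uniform boundedness principle.

Suppose the orbit of $\xi$ contains no $\ell_1$-sequence. It suffices to show that $\pi(g)\xi=\xi$ for every covered $g$. Fix $f\in E^*$ and $\eta>0$. Choose a block witnessing that $g$ is covered, of depth $t\ge1/\rho$ so large that $\nu(x)\le1/t$ implies
$$|f(\pi(x)\xi)-f(\xi)|\le\eta,\qquad |f(\pi(g-x)\xi)-f(\pi(g)\xi)|\le\eta. \tag{1}$$

Let $\delta>0$. We construct pairwise disjoint finite sets $P_1,Q_1,\dots,P_k,Q_k\subseteq R$ and operators
$$\Phi_i\in\operatorname{conv}\{\pi(e_{i,v}):v\in P_i\},\qquad \Psi_i\in\operatorname{conv}\{\pi(e_{i,v}):v\in Q_i\}$$
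such that $\|\Phi_i\xi-\Psi_i\xi\|<\delta$.

At step $i$, choose distinct vertices $z_1,z_2,\dots$ outside the earlier sets, each adjacent to all of $\bigcup_{j<i}P_j$ and to none of $\bigcup_{j<i}Q_j$. The vectors $y_n=\pi(e_{i,z_n})\xi$ form a bounded sequence in the orbit of $\xi$. By Rosenthal's theorem, we may pass to a subsequence and assume that it is weakly Cauchy. Then $y_{2n}-y_{2n-1}\to0$ weakly. Mazur's theorem gives convex coefficients $\lambda_1,\dots,\lambda_m$ with
$$\Big\|\sum_{n\le m}\lambda_n(y_{2n}-y_{2n-1})\Big\|<\delta.$$
Put $P_i=\{z_{2n}:n\le m\}$ and $Q_i=\{z_{2n-1}:n\le m\}$, and let
$$\Phi_i=\sum_{n\le m}\lambda_n\pi(e_{i,z_{2n}}),\qquad \Psi_i=\sum_{n\le m}\lambda_n\pi(e_{i,z_{2n-1}}).$$
This completes step $i$.

Every tuple in $\prod_iP_i$ is a clique. Hence $\Phi=\Phi_1\cdots\Phi_k$ is a convex combination of operators $\pi(x)$, with $x$ a letter of type 2. Every tuple in $\prod_iQ_i$ is an anticlique. Hence $\Psi=\Psi_1\cdots\Psi_k$ is a convex combination of operators $\pi(g-x)$, with $x$ a letter of type 3. By (1),
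$$|f(\Phi\xi)-f(\xi)|\le\eta,\qquad |f(\Psi\xi)-f(\pi(g)\xi)|\le\eta.$$

The operators $\Phi_i,\Psi_i$ all commute, because $G$ is abelian, and they have norm at most $C$. Therefore
$$\|\Phi\xi-\Psi\xi\|=\Big\|\sum_{i=1}^k\Psi_1\cdots\Psi_{i-1}\Phi_{i+1}\cdots\Phi_k(\Phi_i-\Psi_i)\xi\Big\|\le kC^{k-1}\delta.$$
It follows that
$$|f(\xi)-f(\pi(g)\xi)|\le2\eta+\|f\|kC^{k-1}\delta.$$
Letting $\delta\to0$ with the block fixed gives the bound $2\eta$. Since $\eta$ and $f$ were arbitrary, $\pi(g)\xi=\xi$. ∎

It remains to construct norms for which the covered elements generate $G$. Until the last paragraph of Section 5, we assume the following according to the mode.

- **Mode M:** $G$ is unbounded.
- **Mode S:** $G$ is unbounded, $r_0(G)$ is finite, and (S) holds.
- **Mode A:** (A) holds.

## 3. Finding almost independent elements

Call a group *homogeneous* if it is a direct sum of copies of one cyclic group. We use two elementary facts.

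**(F1)** Let $D,W,H\le G$, where $D$ is a direct sum of infinitely many copies of a cyclic group, $D\cap W=0$, and $H$ is finitely generated. Then a generator $e$ of one of the summands satisfies $\langle e\rangle\cap(H+W)=0$.

Indeed, $D\cap(H+W)$ embeds in $(H+W)/W$. It is therefore finitely generated and lies in the sum of finitely many summands.

**(F2)** If the elements $p^{j-1}y_\beta$ have order $p$ and are independent, then the $y_\beta$ have order $p^j$ and are independent.

Indeed, a nontrivial relation among the $y_\beta$, multiplied by a suitable power of $p$, gives one among the $p^{j-1}y_\beta$. In particular, if $p^{j-1}G_p$ has infinite rank, then $G$ contains $\mathbb Z(p^j)^{(\omega)}$.

**Lemma 6.** *In modes S and A, there are subgroups $W_1\supseteq W_2\supseteq\cdots$ of $G$ with zero intersection and the following property. For every finitely generated $H\le G$, every $g\in G$, and all $t\le n$ in $\mathbb N$, there is $e\in G$ such that each integer $a$ with $ae\in H+W_n$ satisfies:*

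- *$ae\in W_n$;*
- *in mode S, $a=0$ or $|a|>n$;*
- *in mode A, $ag\in W_t$.*

*Proof.* If $r_0(G)$ is infinite, take $W_n=0$ and apply (F1) to a copy of $\mathbb Z^{(\omega)}$. Then $ae\in H$ forces $a=0$. From now on assume that $r=r_0(G)$ is finite. Fix $F\le G$ with $F\cong\mathbb Z^r$ and $G/F$ torsion.

**Mode S, when $G/F$ has infinitely many nonzero primary components.** Put $W_n=n!F$. Choose a positive multiple $s$ of $n!$ with $sH\subseteq F$. Choose a prime $p\nmid s$ and an element $y$ of order $p$ modulo $F$. Note that $p>n$. Put $e=sy$.

If $ae\in H+W_n$, then $as^2y\in F$, so $p\mid a$. Hence $a=0$ or $|a|>n$, and
$$ae=(a/p)s(py)\in sF\subseteq W_n.$$

**Mode S, when $G/F$ has finitely many nonzero primary components.** Let $q$ be the product of the corresponding primes, and let $T$ be the torsion subgroup of $G$. Then $G/T$ embeds in $\mathbb Z[1/q]^r$, so it is minimax. Also $T$ embeds in $G/F$, so only finitely many $G_p$ are nonzero.

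Suppose that for each $p$ some $p^jG_p$ has finite rank. Then $mT$ is minimax for some $m\in\mathbb N$. Since $mG\cap T=mT$, the group $mG$ is minimax. It is nonzero because $G$ is unbounded, and this contradicts (S).

So there is a prime $p$ for which every $p^jG_p$ has infinite rank. Put $W_n=0$. By (F1) and (F2), there is $e$ of order $p^n>n$ with $\langle e\rangle\cap H=0$. This $e$ is as required.

**Mode A.** For each prime $p$, define a decreasing sequence of subgroups by
$$V_{p,n}=\begin{cases}p^{b_p}G,&\text{if $G_p$ has finite exponent }p^{b_p},\\ \{x: mx\in p^nF\text{ for some $m$ prime to }p\},&\text{if $G_p$ is unbounded.}\end{cases}$$
In both cases $V_{p,n}\cap G_p=0$ and $G/V_{p,n}$ is a $p$-group. If this quotient has an element of order $p^j>1$, then $p^{j-1}G_p\ne0$. By (A1) and (F2), $G$ then contains $\mathbb Z(p^j)^{(\omega)}$.

Put $W_n=\bigcap_{p\le n}V_{p,n}$, with $W_1=G$. We check that $W_\infty=\bigcap_nW_n$ is zero. If all $G_p$ are bounded, this is (A2). If some $G_p$ is unbounded, then $V_{p,n}\cap F=p^nF$, so $W_\infty\cap F=0$. Thus $W_\infty$ is torsion. It meets every primary component trivially, so it is zero.

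Now let $H,g,t,n$ be given. The group $G/W_t$ embeds in $\prod_{p\le t}G/V_{p,t}$. Hence $g$ has finite order $N$ modulo $W_t$, all prime divisors of $N$ are at most $t$, and $G$ contains a subgroup $D\cong\mathbb Z(N)^{(\omega)}$. We have $D\cap W_n=0$, since $W_n$ has no $p$-torsion for $p\le n$.

By (F1), there is $e$ of order $N$ with $\langle e\rangle\cap(H+W_n)=0$. (Take $e=0$ if $N=1$.) If $ae\in H+W_n$, then $ae=0$. So $N\mid a$, and $ag\in W_t$. ∎

## 4. Covering countably many elements

**Proposition 7.** *For every nonempty countable $X\subseteq G$, there is a countable subgroup $K\supseteq X$ with a norm for which every element of $X$ is covered.*

*Proof.* List $X$ as $g_1,g_2,\dots$, with each element repeated infinitely often. Identify $I_t$ with the set of positive odd multiples of $2^{t-1}$. The sets $I_t$ then partition $\mathbb N$, and
$$n\in I_t\ \Longrightarrow\ n\ge t. \tag{2}$$

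We choose $e_1,e_2,\dots\in G$ recursively. Write
$$H_n=\langle g_1,\dots,g_n,e_1,\dots,e_{n-1}\rangle.$$

In modes S and A, obtain $e_n$ from Lemma 6 applied to $H_n,g_t,t,n$, where $n\in I_t$.

In mode M, let $Y_n$ be the finite set of integer combinations of the listed generators of $H_n$ with coefficients of absolute value at most $2n$. Choose $e_n$ so that
$$ae_n\notin Y_n\qquad(0<|a|\le n). \tag{3}$$
This is possible because $n!G$ is infinite: it suffices to take $n!e_n$ outside the finite set $\bigcup_{0<|a|\le n}(n!/a)Y_n$.

Let $K=\bigcup_nH_n$. Let $\varphi_t$ be the block of depth $t$ with target $g_t$ and elements $(e_n)_{n\in I_t}$. Assign cost $1/t$ to each use of a letter of $\varphi_t$, and define
$$\nu(x)=\min\big\{1,\ \inf\{\text{total cost of an expression of $x$ as a sum of letters}\}\big\}.$$
The empty sum has cost $0$. The function $\nu$ is symmetric and subadditive, and it is at most $1/t$ on the letters of $\varphi_t$. It remains to prove that $\nu(x)=0$ implies $x=0$.

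Suppose $\nu(x)=0$. Take any $j$ so large that $x$ is a combination of the listed generators of $H_j$ with coefficients of absolute value at most $j$. Express $x$ as a sum of letters of total cost less than $1/j$. Only blocks $\varphi_t$ with $t>j$ occur, and each contributes at most $t$ letters. Collecting coefficients in each $\Lambda_t$ gives a finite sum
$$x=\sum_{t>j}c_tg_t+\sum_{n>j}a_ne_n. \tag{4}$$
Lemma 4 provides finite sets $J_t\subseteq I_t$ such that
$$c_t=-\sum_{n\in J_t}a_n, \tag{5}$$
together with the coefficient bounds stated there.

**Mode M.** Suppose some $a_n$ is nonzero, and take the largest such $n$. By (2) and (5), $c_t=0$ for $t>n$. By Lemma 4 and (2), all the remaining coefficients in (4) have absolute value at most $n$. Solving (4) for $a_ne_n$ gives $a_ne_n\in Y_n$, contrary to (3). So all $a_n$ vanish. By (5) so do all $c_t$, and $x=0$.

**Modes S and A.** We claim that for every $n>j$,
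$$a_ne_n\in H_n+W_n. \tag{6}$$
First note two consequences of the choice of the $e_n$.

(a) If (6) holds for $n$, then $a_ne_n\in W_n$.

(b) If $t>j$ and (6) holds for all $n\in I_t$, then $c_tg_t\in W_t$. In mode A this follows from (5), since each $a_ng_t$ lies in $W_t$. In mode S, each $n\in J_t$ satisfies $|a_n|\le t\le n$, which forces $a_n=0$. Thus $c_t=0$.

We prove (6) by downward induction. It holds for all large $n$, since then $a_n=0$. Suppose it holds for all indices greater than $n$. By (a), (b) and (2), the terms $a_me_m$ with $m>n$ and $c_tg_t$ with $t>n$ lie in $W_n$. The element $x$, the terms $a_me_m$ with $m<n$, and the terms $c_tg_t$ with $t\le n$ lie in $H_n$. So (4) gives (6) for $n$.

By (a) and (b), every term on the right of (4) now lies in $W_j$. Thus $x\in W_j$ for all large $j$, and $x=0$. ∎

## 5. Arbitrary cardinality

**Lemma 8.** *Every abelian group is the sum, not necessarily direct, of countably many homogeneous subgroups.*

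*Proof.* Let $T$ be the torsion subgroup of $G$. Let $F$ be the free subgroup of $G/T$ generated by a maximal independent set. The groups $\{x\in G/T:n!x\in F\}$ have union $G/T$. Each embeds in $F$, so it is free and lifts to a free subgroup of $G$. These lifts generate $G$ together with $T$.

Write $G[m]=\{x:mx=0\}$. For each prime $p$ and each $j\ge1$, lift a basis of the vector space $G[p^j]/G[p^{j-1}]$. By (F2), the lifts generate a homogeneous group $D_{p,j}$. Since $G[p^j]=D_{p,j}+G[p^{j-1}]$, the groups $D_{p,j}$ generate $T$. ∎

**Lemma 9.** *Let $D\le G$ be uncountable and homogeneous. Let $H\le G$ carry a norm $\nu$, and suppose $|H|<|D|$. Given $g\in D$ and $t\in\mathbb N$, one can adjoin countably many elements to $H$ and extend $\nu$ so that the resulting subgroup contains a block of depth $t$ with target $g$ whose mode A letters have norm at most $1/t$.*

*Proof.* Extend $\nu$ to $H+\langle g\rangle$ by giving it the value $1$ outside $H$. We may thus assume that $g\in H$.

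The group $H\cap D$ lies in the sum of fewer than $|D|$ of the cyclic summands of $D$. Let $e_\iota$, for $\iota\in I_t$, be generators of distinct other summands. If $\sum a_\iota e_\iota\in H$, then every $a_\iota e_\iota$ is zero. By homogeneity, every $a_\iota g$ is then zero as well.

Consider the block with target $g$ and these elements $e_\iota$. By the preceding paragraph and Lemma 4,
$$\text{a sum of at most $t$ letters that lies in $H$ is zero.} \tag{7}$$
On $H'=H+\langle e_\iota:\iota\in I_t\rangle$, define
$$\nu'(x)=\min\big\{1,\ \inf\{\nu(h)+l/t:\ h\in H,\ x-h\text{ is a sum of $l\ge0$ letters}\}\big\}.$$
This function is symmetric and subadditive, and it is at most $1/t$ on letters.

For $x\in H$, an expression with $l\le t$ has $h=x$ by (7), and an expression with $l>t$ costs more than $1$. So $\nu'$ extends $\nu$. For $x\notin H$, every expression has $l\ge1$, so $\nu'(x)\ge1/t$. Hence $\nu'$ is a norm. ∎

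### Proof of the existence assertions of Theorem 1

By Lemma 8, write $G=\langle X\rangle+\sum_iD_i$, where $X$ is nonempty and countable, and the $D_i$ are uncountable homogeneous groups indexed by a possibly empty subset of $\mathbb N$. Proposition 7 gives a countable normed subgroup $K$ in which all elements of $X$ are covered.

Enumerate $D_i\times\mathbb N$ as $(g_{\alpha,i},t_{\alpha,i})$, for $\alpha<|D_i|$. Well-order all pairs $(\alpha,i)$ lexicographically, comparing $\alpha$ first. Starting from $K$, apply Lemma 9 at step $(\alpha,i)$ to $D_i$, $g_{\alpha,i}$ and $t_{\alpha,i}$. At limit stages take the union of the groups and of the norms.

The subgroup constructed before step $(\alpha,i)$ has cardinality at most $|\alpha|+\aleph_0<|D_i|$. So Lemma 9 applies at every step.

The final subgroup contains $X$ and all the $D_i$, so it is $G$. Norms are only ever extended, and a letter in any mode is also a mode A letter. Hence all elements of $X\cup\bigcup_iD_i$ are covered in the chosen mode. Proposition 5 gives the required topology.

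Finally, the cases excluded by the standing assumptions at the end of Section 2 all satisfy (A), so mode A handles them. This is immediate when $r_0(G)$ is infinite. Since (S) implies (M), the only other case is a bounded group satisfying (M). There each $p^jG_p$ has the form $nG$, so it is zero or infinite. An infinite bounded $p$-group has infinite rank, so (A1) holds. The group $\bigcap_pp^{b_p}G$ is torsion and has no nonzero primary component, so (A2) holds. ∎

## 6. Necessity of the conditions

An $\ell_1$-exotic group is MinAP, because characters are one-dimensional representations. To finish the proof of Theorem 1, it remains to show that MinAP, SSGP and ASSGP imply (M), (S) and (A), respectively. The first two implications are known [DS1, DS2], and we include proofs for completeness.

All three properties pass to continuous homomorphic images. In particular, they pass to $nG$ with the subspace topology. A finite MinAP group is zero, so **MinAP implies (M)**.

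Write $V^{[d]}$ for the sum of $d$ copies of $V$, with $V^{[0]}=\{0\}$.

**Lemma 10.** *Let $K$ be a topological group and $p$ a prime, with $r_0(K)+\operatorname{rank}K_p\le d<\infty$. If $V$ is a neighbourhood of $0$ and $x\in\langle\operatorname{Cyc}(V)\rangle$, then $\langle mx\rangle\subseteq V^{[d]}$ for some $m\in\mathbb N$ prime to $p$.*

*Proof.* The element $x$ lies in a subgroup $L$ generated by finitely many elements of $\operatorname{Cyc}(V)$. The vector space $L/pL$ has dimension at most $d$. So at most $d$ of these generators generate a subgroup $L'$ with $L=L'+pL$. The group $L/L'$ is finitely generated and $p$-divisible, hence finite of some order $m$ prime to $p$. Then $\langle mx\rangle\subseteq L'\subseteq V^{[d]}$. ∎

**ASSGP implies (A).** Let $G$ be ASSGP with $r_0(G)$ finite. Suppose $p^jG_p$ has finite rank. The group $K=p^jG$ is ASSGP, and $K_p=p^jG_p$. Applying Lemma 10 with $V^{[d]}\subseteq U$ gives:

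> (∗) For every $x\in p^jG$ and every neighbourhood $U$ of $0$ in $G$, there is $m\in\mathbb N$ prime to $p$ with $\langle mx\rangle\subseteq U$.

If $x\in p^jG_p$, then $\langle mx\rangle=\langle x\rangle$. So $x$ lies in every $U$, and $x=0$. This proves (A1).

Now suppose all $G_p$ are bounded, and let $x\in\bigcap_pp^{b_p}G$. Then (∗) applies to $x$ for every prime. Given $U$, choose $m\in\mathbb N$ with $\langle mx\rangle\subseteq U$. Let $p_1,\dots,p_l$ be the prime divisors of $m$, and choose a neighbourhood $V$ with $V^{[l]}\subseteq U$. By (∗), there are $m_i$ prime to $p_i$ with $\langle m_ix\rangle\subseteq V$. Since $\gcd(m,m_1,\dots,m_l)=1$, we get $x\in U+U$. As $U$ was arbitrary, $x=0$. This proves (A2).

**SSGP implies (S).** It suffices to show that a minimax SSGP group $K$ is zero.

For a minimax group $N$, let $\lambda(N)$ be the number of infinite factors in a finite series with cyclic or quasicyclic factors. By the Schreier refinement theorem, the infinite factors do not depend on the series, up to order and isomorphism. So $\lambda$ is additive, and a subgroup with the same value of $\lambda$ has finite index.

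Let $\varpi$ be the finite set of primes belonging to the quasicyclic factors of $K$. Put $r=r_0(K)$, and choose an integer $d\ge0$ with $d\ge r+\operatorname{rank}K_p$ for all $p\in\varpi$. Write $N_V=\langle\operatorname{Cyc}(V)\rangle$, and choose a neighbourhood $V_0$ of $0$ minimizing $\lambda(N_{V_0})$.

Let $V\subseteq V_0$ be any neighbourhood of $0$. Then $N_V$ has finite index in $N_{V_0}$. Choose at most $r$ elements of $\operatorname{Cyc}(V)$ generating a subgroup $F$ with $N_V/F$ torsion. Let $N'/F$ be the sum of the $p$-components of $N_V/F$ for $p\in\varpi$. The other components have finite sum, so $N'$ has finite index in $N_{V_0}$.

For $x\in N'$, there is $m\in\mathbb N$ with all prime divisors in $\varpi$ such that $\langle mx\rangle\subseteq F\subseteq V^{[r]}$. For each $p\in\varpi$, Lemma 10 gives $m_p$ prime to $p$ with $\langle m_px\rangle\subseteq V^{[d]}$. These integers have greatest common divisor $1$. Therefore
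$$N'\subseteq V^{[r+d|\varpi|]}.$$

The number of summands does not depend on $V$. Hence every closed neighbourhood $U$ of $0$ contains a finite-index subgroup of the dense group $N_{V_0}$. The closure of that subgroup has finite index in $K$, so it is open. An SSGP group has no proper open subgroup, so $U=K$. Since $K$ is Hausdorff, $K=0$.

This completes the proof of Theorem 1. ∎

## 7. Proofs of the corollaries

*Proof of Corollary 2.* The argument applies to every $\ell_1$-exotic abelian group $G$. The first assertion is immediate from the definition.

Translation is a strongly continuous representation of $G$ on the Banach space of bounded uniformly continuous functions. A tame function is therefore fixed by all translations, so it is constant. Continuous weakly almost periodic functions on a topological group are uniformly continuous [BJM, Chapter 4]. They are tame, because a relatively weakly compact set contains no $\ell_1$-sequence.

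The last assertion follows by a standard argument. Let $G$ act continuously on a nonempty compact space $Z$. The Markov–Kakutani theorem gives an invariant regular probability measure $\mu$. The associated unitary representation on $L^2(\mu)$ is strongly continuous, hence trivial. So for $f\in C(Z)$ and $g\in G$, the equality $f(gz)=f(z)$ holds almost everywhere, and by continuity it holds on the support of $\mu$. Every point of the support is therefore fixed. ∎

*Proof of Corollary 3.* The groups $\mathbb Z$ and $\mathbb Z(2)^{(\omega)}$ satisfy (M). Give them the topologies of Theorem 1(1) and take completions. These are nontrivial Polish groups, respectively monothetic and of exponent $2$. They are $\ell_1$-exotic: a vector whose orbit has no $\ell_1$-sequence is fixed by the dense subgroup, and its stabilizer is closed by weak continuity. In particular, they are not Rosenthal representable.

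By Uspenskij's theorems [U1, U2], every Polish group embeds as a topological subgroup in the homeomorphism group of the Hilbert cube, and also in the isometry group of the Urysohn space. Rosenthal representability passes to subgroups, so neither of these groups has it. ∎
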